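\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Infinitely many positive solutions of the critical Schr\"odinger--Poisson--Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zero-mass Schr\"odinger--Poisson--Slater equation in $\R^3$ with the nonlinearity $\lambda|u|^{q-2}u+u^5$ has infinitely many positive solutions, with unbounded energies, for every $\lambda>0$ and every $q\in(2,6)$. This range of exponents is optimal. The solutions are rings of bubbles in which the attraction between neighbors balances the Coulomb repulsion. We also show that, for $q\in(18/7,6)$ and any $\lambda>0$, the energies of the radial solutions are unbounded if and only if $q>5$.
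\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is about the number of solutions of the Brezis--Nirenberg type equation
\begin{equation}\label{eq}
-\Delta u+\phi_u\,u=\lambda\,|u|^{q-2}u+u^5\quad\text{in }\R^3,\qquad \phi_u=\Gamma\star u^2,\quad\Gamma(x)=\frac1{4\pi|x|},
\end{equation}
where $\lambda>0$ and $q\in(2,6)$. Its energy is
\[
\Phi(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_u\,u^2-\frac\lambda q\int|u|^q-\frac16\int u^6 .
\]
Let $E$ be the space of all $u\in D^{1,2}(\R^3)$ with $\int\phi_uu^2<\infty$, normed by $\norm{u}_E^2=\int|\nabla u|^2+(\int\phi_uu^2)^{1/2}$, and let $E_r$ be its radial subspace. Then $H^1(\R^3)\subset E$. By Ruiz \cite[Theorem 1.2]{Ru}, $E_r$ embeds in $L^p(\R^3)$ for $18/7<p\le6$, compactly if $p<6$. We write $S$ for the best Sobolev constant.

\subsection{Motivations}

Equations of this kind approximate the Hartree--Fock model, with $\phi_u$ accounting for the repulsion between electrons. Without the term $u^5$, equation \eqref{eq} has infinitely many radial solutions for all $\lambda>0$ if $q\in(3,6)$ (Ianni and Ruiz \cite{IR}) or $q\in(18/7,3)$ (Mercuri and Perera \cite[Corollary 1.31]{MP}). For $q=3$ it is a scale invariant eigenvalue problem, with minimax eigenvalues $\lambda_j\nearrow\infty$.

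With the critical term, the known results depend on $\lambda$. Liu et al.\ \cite{LZH} found one positive solution, for all $\lambda>0$ if $q\in(4,6)$ and for restricted values of $\lambda$ if $q\in(18/7,4]$. Using their scaling-based critical point theory, Mercuri and Perera \cite[Theorems 1.25, 1.28, and 1.39]{MP} obtained
\begin{enumerate}
\item[(i)] for $q=3$, $m$ pairs of solutions if $\lambda$ is in a small left neighborhood of an eigenvalue $\lambda_j$ of multiplicity $m$,
\item[(ii)] for $q\in(3,6)$, $m$ pairs of solutions if $\lambda$ exceeds a threshold depending on $m$,
\item[(iii)] for $q\in(18/7,3)$, infinitely many solutions of negative energy if $\lambda$ is small.
\end{enumerate}
Perera and Silva \cite{PS} and Marinho et al.\ \cite{MMP} extended (i) and (ii) to other dimensions and Riesz potentials, in \cite{PS} through solutions of prescribed energy. See also Perera \cite{Pe} for a more general framework. These multiplicity results all concern radial functions. For $q\ge3$ they give finitely many solutions for each admissible $\lambda$.

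\subsection{Main results}

\subsubsection{Positive solutions}

Our first theorem shows that no restriction on $\lambda$ is needed.

\begin{theorem}\label{T1}
Let $q\in(2,6)$. Then there are $k_0\ge3$ and $\eps_0>0$ such that, for every integer $k\ge k_0$ and every
\[
0<\lambda\le\eps_0\,(\log k)^{1-q/6},
\]
equation \eqref{eq} has a positive classical solution $u_{k,\lambda}\in H^1(\R^3)$. It is invariant under the rotation by $2\pi/k$ about an axis and is not radial about any point. Moreover,
\[
\frac1k\,\Phi(u_{k,\lambda})\to\frac13\,S^{3/2}\quad\text{as }k\to\infty,
\]
uniformly for bounded $\lambda$.
\end{theorem}

In particular, the following holds.

\begin{corollary}\label{C1}
For every $q\in(2,6)$ and every $\lambda>0$, equation \eqref{eq} has a sequence of positive solutions whose energies tend to infinity. So it has infinitely many positive solutions, no two of which are related by an isometry of $\R^3$.
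\end{corollary}

\begin{remark}
The range in Corollary \ref{C1} cannot be enlarged. The Poho\v zaev identity (see \cite{IR,PS}) shows that classical solutions in $E\cap L^q(\R^3)$ satisfy
\[
\frac34\int\phi_u\,u^2=\frac{6-q}{2q}\,\lambda\int|u|^q .
\]
So they vanish if $\lambda\le0$ and $q\le6$, or if $\lambda>0$ and $q\ge6$. If $\lambda>0$ and $1<q\le2$, then $\lambda t^{q-2}+t^4\ge c>0$ for all $t>0$. A positive solution $u\in E$ would then give $\int(c-\phi_u)\varphi^2\le\int|\nabla\varphi|^2$ for all test functions $\varphi$. Since $\phi_u\in L^6(\R^3)$, this fails for distant translates of a slowly varying $\varphi$.
\end{remark}

\subsubsection{Radial solutions}

The solutions in Theorem \ref{T1} are different from the radial ones in (i)--(iii). The next theorem determines when solutions of arbitrarily high energy exist in the radial setting of \cite{MP}.

\begin{theorem}\label{T2}
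Let $q\in(18/7,6)$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $q\le5$, then the set of solutions of \eqref{eq} in $E_r$ is bounded in $E_r$, and hence their energies are bounded.
\item[(ii)] If $q>5$, then \eqref{eq} has a sequence of solutions in $E_r$ whose energies tend to infinity.
\end{enumerate}
\end{theorem}

So for $q\le5$ the symmetry breaking in Corollary \ref{C1} is unavoidable.

\subsection{Overview of the method}

We rescale \eqref{eq} to
\begin{equation}\label{res}
-\Delta w+\beta\,\phi_w\,w=\nu\,w^{q-1}+3\delta^2w^5
\end{equation}
and place $k$ bubbles of width $\delta$ on a circle of length $k$. When $\beta$ is of order $1/\log k$, the potential $\beta\phi_w$ is close to a constant $\omega$ near the circle. So the Coulomb term acts as a mass term, and as $k\to\infty$ we reach a periodic problem with point singularities. We choose $\nu$ to control the dilations of the bubbles, $\omega$ to control the radial translations, and $\delta$ to match the given $\lambda$. The periodic problem is linear for $q\ge3$. For $q<3$ it is nonlinear, and we use a continuation argument that needs no nondegeneracy.

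The use of the number of bumps on a ring as a large parameter is due to Wei and Yan \cite{WY}. It was applied to Schr\"odinger--Poisson systems with variable coefficients by d'Avenia et al.\ \cite{DPV}. The closest construction to ours is that of del Pino et al.\ \cite{DMZ}, who balanced a necklace against the Coulomb repulsion in the liquid drop model. We split the solution into inner and outer parts as in the gluing method (see, e.g., Cort\'azar et al.\ \cite{CDM}), and we remove a Lagrange multiplier by a Poho\v zaev identity, following an idea of Peng et al.\ \cite{PWY}. Theorem \ref{T2} is modeled on results for local equations: see Jones \cite{Jo} and Atkinson et al.\ \cite{ABP} for thresholds for radial solutions, and Devillanova and Solimini \cite{DS} for the compactness argument behind part (ii).

\subsection{Open problems}

We do not know whether Theorem \ref{T1} holds for small $k$, or whether the bounded set in Theorem \ref{T2} (i) is finite when $q\in[3,5]$. We also leave open whether a nontrivial radial solution exists for every $\lambda>0$ when $q=3$.

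\section{The periodic problem}\label{S2}

\subsection{The Green function}

Write $x=(x',x_3)$ and let $\Omega=\{|x_3|\le1/2\}$. A function will be called even if it is even in both $x_2$ and $x_3$. For $\omega>0$, let $K_\omega=(-\Delta+\omega)^{-1}$ and
\[
Y_\omega(x)=\sum_{j\in\Z}\frac{e^{-\sqrt\omega\,|x-je_3|}}{|x-je_3|}.
\]
If $f$ is $1$-periodic in $x_3$, then $K_\omega f(x)=\frac1{4\pi}\int_\Omega Y_\omega(x-y)f(y)\,dy$. As $x\to0$,
\[
Y_\omega(x)=\frac1{|x|}-h(\omega)+o(1),\qquad h(\omega)=\sqrt\omega+2\log\big(1-e^{-\sqrt\omega}\big)=2\log\Big(2\sinh\frac{\sqrt\omega}2\Big).
\]
The function $h$ is increasing and has a unique zero $\omega_0$. Evaluating the resolvent identity $Y_\omega-Y_{\omega'}=(\omega'-\omega)K_\omega Y_{\omega'}$ at the origin gives $\int_\Omega Y_\omega^2=4\pi h'(\omega)$. Set
\begin{equation}\label{Pstar}
P_*(\omega)=2\pi h(\omega)-\frac34\,\omega\int_\Omega Y_\omega^2=2\pi h(\omega)-\frac{3\pi}2\sqrt\omega\,\coth\frac{\sqrt\omega}2 .
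\end{equation}
Then $P_*(\omega_0)<0$, and $P_*(\omega)>0$ for large $\omega$. This is all we need when $q\ge3$.

\subsection{Monotone profiles}

In the rest of this section $2<q<3$.

\begin{definition}
A profile is a pair $(\omega,G)$ with $\omega\ge\omega_0$ and $G=Y_\omega+\zeta$, where $\zeta$ is continuous, even, $1$-periodic in $x_3$, tends to $0$ as $|x'|\to\infty$, and satisfies
\begin{equation}\label{prof}
\zeta=\nu\,K_\omega G_+^{q-1},\qquad\zeta(0)=h(\omega)
\end{equation}
for some $\nu\in\R$. It is monotone if $G$ depends only on $(|x'|,x_3)$ and is nonincreasing in $|x'|$ and in $x_3\in(0,1/2)$.
\end{definition}

By \eqref{prof}, $\nu\ge0$ and $G\ge Y_\omega>0$. Set
\[
P(\omega,G)=\frac{6-q}{2q}\,\nu\int_\Omega G^q-\frac34\,\omega\int_\Omega G^2 .
\]
The only profile with $\omega=\omega_0$ is $G=Y_{\omega_0}$, for which $\nu=0$ and $P<0$.

On the cylinder $\R^2\times\R/\Z$, let $(H,\partial)$ be either $(\{x_1>0\},\partial_1)$ or $(\{0<x_3<1/2\},\partial_3)$. On functions that are odd in the corresponding variable, $K_\omega$ acts as the Dirichlet Green operator $K_\omega^H$ of $H$, whose kernel is positive and symmetric. By the maximum principle, $\partial Y_\omega<0$ in $H$. For any profile, interior estimates give $|\nabla\zeta|\le C|x|^{-1}$ and $|\nabla G|\le C|x|^{-2}$ near $0$, so $G^{q-1}\in W^{1,1}_{\rm loc}$. If $G$ is axially symmetric, it follows that
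\begin{equation}\label{der}
\partial G=\partial Y_\omega+K^H_\omega(Q\,\partial G)\quad\text{in }H,\qquad Q=(q-1)\,\nu\,G^{q-2}.
\end{equation}
For a monotone profile this gives $\partial\zeta\le0$ in $H$, and hence $0\le\zeta\le\zeta(0)<\sqrt\omega$.

\begin{lemma}\label{L1}
\begin{enumerate}
\item[(i)] For each $\omega_1$ there are $C,c>0$ such that $\zeta\le Ce^{-c|x'|}$ for all monotone profiles with $\omega\le\omega_1$.
\item[(ii)] If $\omega$ is sufficiently large, then $P(\omega,G)>0$ for every monotone profile $(\omega,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\sqrt\omega$, $\wt G(x)=G(x/L)/L$, $\wt\zeta(x)=\zeta(x/L)/L$, and $\wt\nu=\nu L^{q-4}$. Away from the poles $jLe_3$,
\begin{equation}\label{tilde}
-\Delta\wt G+\wt G=\wt\nu\,\wt G^{q-1}.
\end{equation}
We have $0\le\wt\zeta\le1$. Since $\wt\zeta=\wt\nu K_1\wt G^{q-1}$ and $\wt G\ge e^{-|x|}/|x|$, also $\wt\nu\le C$. Since $q-1<2$, $\wt\zeta$ is uniformly bounded in $C^\alpha$ for $0<\alpha<3-q$. So every sequence of monotone profiles has a subsequence along which $L$ converges in $[\sqrt{\omega_0},\infty]$, $\wt\nu$ converges, and $\wt\zeta$ converges locally uniformly. The limit $\wt G$ is a monotone solution of \eqref{tilde}.

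We claim that for any such limit $\wt G(te)\to0$ as $t\to\infty$, where $e=e_1$ or, if $L=\infty$, $e=e_3$. By monotonicity, $g=\lim_{t\to\infty}\wt G(\cdot+te)$ is a bounded entire solution of \eqref{tilde} with $0\le g\le\wt G$. By convexity, $z=\wt G-g$ satisfies $-\Delta z+z\ge(q-1)\wt\nu g^{q-2}z$ away from the poles, and $z>0$ by the strong maximum principle. Since points have zero capacity, it follows that
\[
\norm\varphi_{H^1}^2\ge(q-1)\,\wt\nu\int g^{q-2}\varphi^2\quad\forall\varphi\in H^1(\R^3).
\]
Take $\varphi=ge^{-\eps|x|}$. Testing the equation of $g$ with $ge^{-2\eps|x|}$ gives
\[
\wt\nu\int g^{q-2}\varphi^2=\norm\varphi_{H^1}^2-\eps^2\int\varphi^2\ge(1-\eps^2)\norm\varphi_{H^1}^2.
\]
Since $q>2$, taking $\eps$ small gives $g=0$, which proves the claim.

Consequently, for each $\eps>0$ there is an $R_0$ such that all monotone profiles satisfy $\wt G\le\eps$ on $\{|x|\ge R_0,\ |x_3|\le L/2\}$. Indeed, otherwise monotonicity would give a limit with $\wt G(te)\ge\eps$ for all $t>0$, for $e$ as in the claim. For small $\eps$ we then have $-\Delta\wt G+\wt G/2\le0$ at distance greater than $R_0$ from the poles. Comparison with a multiple of $\sum_je^{-|x-jLe_3|/2}$ gives
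\begin{equation}\label{dec}
\wt G(x)\le C|x|^{-1}e^{-|x|/4}\quad\text{for }|x_3|\le L/2,
\end{equation}
with $C$ independent of the profile. This proves (i).

For (ii), take a limit with $L=\infty$. Then $\wt\zeta(0)=1$, so $\wt G=|x|^{-1}+O(|x|^\alpha)$ near $0$. By interior estimates, $\nabla\wt G=\nabla|x|^{-1}+O(|x|^{\alpha-1})$. Multiply \eqref{tilde} by $x\cdot\nabla\wt G+\wt G/2$ and integrate over $\{|x|>r\}$. Up to sign, the boundary term is
\[
\int_{|x|=r}\Big(r(\partial_r\wt G)^2-\frac r2|\nabla\wt G|^2+\frac12\wt G\,\partial_r\wt G\Big)+O(r^{3-q})=O(r^\alpha).
\]
Hence $\frac{6-q}{2q}\wt\nu\int\wt G^q=\int\wt G^2$. By \eqref{dec} and dominated convergence, $P/L\to\frac14\int\wt G^2>0$ along the sequence, and (ii) follows.
\end{proof}

Next we show that monotonicity is an open condition among profiles.

\begin{lemma}\label{L2}
Let $(\omega,G)$ be a monotone profile and let $(\omega_n,G_n)$ be profiles such that $\omega_n\to\omega$ and $\zeta_n\to\zeta$ uniformly. Then $G_n$ is monotone for all large $n$.
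\end{lemma}

\begin{proof}
Fix $(H,\partial)$ as above. The operator $Bf=K^H_\omega(Qf)$ on $L^\infty(H)$ is positive and compact. If its spectral radius $\sigma$ is positive, then the Krein--Rutman theorem gives a nonzero $\varphi\ge0$ with $B\varphi=\sigma\varphi$. Multiplying \eqref{der} by $-Q\varphi$ and integrating gives
\[
(1-\sigma)\int_HQ\varphi\,|\partial G|=\int_HQ\varphi\,|\partial Y_\omega|>0,
\]
where the integrals are finite since $q<3$ and $G$ decays exponentially. So $\sigma<1$ in all cases.

By \eqref{prof}, $\nu_n\to\nu$. Let
\[
Q_n=(q-1)\,\nu_n\,\big(Y_{\omega_n}+\zeta+\norm{\zeta_n-\zeta}_\infty\big)^{q-2},\qquad B_nf=K^H_{\omega_n}(Q_nf).
\]
Then $B_n\to B$ in operator norm, so $B_n$ has spectral radius less than $1$ for large $n$. For such $n$, every $f\in L^\infty(H)$ with $0\le f\le B_nf$ vanishes.

First take $H=\{x_1>0\}$. Let $G'$ be any rotation of $G_n$ about the $x_3$-axis and let $G''$ be its reflection in $\partial H$. Then $f=|G'-G''|$ is bounded, and $f\le B_nf$ by \eqref{prof} and the mean value theorem. So $f=0$, and hence $G_n$ is axially symmetric. Now take either $H$, and let $f=(\partial G_n)_+$. Then $f\le B_nf$ by \eqref{der}. Near the pole $f\le|\nabla\zeta_n|\le C|x|^{-1}$, so $Q_nf\le C|x|^{1-q}$ and $B_nf$ is bounded. So $f$ is bounded, and hence $f=0$.
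\end{proof}

\section{Positive solutions}\label{S3}

In this section we prove Theorem \ref{T1}.

\subsection{Setting}

Let $R=k/2\pi$ and
\[
\xi_j=R\,\Big(\cos\frac{2\pi j}k-1,\ 0,\ \sin\frac{2\pi j}k\Big),\quad -\frac k2<j\le\frac k2,\qquad d(x)=\min_j|x-\xi_j| .
\]
A function is called invariant if it is even and unchanged by the rotation through $2\pi/k$ about the line $-Re_1+\R e_2$. Let $\Omega=\{x:d(x)=|x|\}$ be the cell of $\xi_0=0$. We have
\begin{equation}\label{geo}
\frac{2|j|}\pi\le|\xi_j|\le|j|,\qquad|x-\xi_j|\ge\max\Big\{|x|,\frac{|\xi_j|}2\Big\}\quad\forall x\in\Omega .
\end{equation}
If $f$ is even and supported in $\overline{B_{1/4}}$, let $f^\sharp$ be the invariant function that equals $f$ on $\Omega$. We use the same notation for $k=\infty$, with $\xi_j=je_3$ and the rotation replaced by the translation by $e_3$. This is the limit of the above configuration as $k\to\infty$.

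Fix $N\ge4$ with $N(q-2)\ge3$. Fix $\gamma\in[3/2,2)$, with $\gamma\ge q-1$ if $q<3$, and $\alpha\in(0,2-\gamma)$. For invariant functions, set
\[
\norm\psi=\sup\,(1+d)^N|\psi|,\qquad\norm f_*=\sup\,d^\gamma(1+d)^{N+3-\gamma}|f| .
\]
Let $X_k$ be the Banach space of continuous invariant $\psi$ with $\norm\psi<\infty$, and let $\B_k=\{\psi\in X_k:\norm\psi\le M\}$. We take $\omega\in[\omega_0,\omega_1]$. The numbers $\omega_1$ and $M$, depending only on $q$, will be chosen in Proposition \ref{P1}. The constants $C,c>0$, and those implied by $O$ and $\asymp$, may depend on $q,\omega_1,M$, but not on $k,\omega,\delta,\psi$. Throughout, $k$ is large and $\delta>0$ is small in terms of $q,\omega_1,M$.

Let
\[
W=(\delta^2+|x|^2)^{-1/2},\qquad Z_0=W-2\delta^2W^3,\qquad Z_1=-\delta\,\partial_1W .
\]
Then $-\Delta W=3\delta^2W^5$, $-\Delta Z_i=15\delta^2W^4Z_i$, and $|Z_i|\le W$. Set
\[
\Lambda_i(\psi)=\frac{15\delta^2}{4\pi}\int W^4Z_i\,\psi,\qquad i=0,1 .
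\]
Since $|x|Z_0\to1$ at infinity, $\Lambda_0(1)=1$. So
\begin{equation}\label{Lam}
|\Lambda_0(\psi)-\psi(0)|\le C\delta^\alpha\,[\psi]_{C^\alpha}.
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{L3}
Let $\psi\in L^\infty(\R^3)$ be even and let $c_i=\Lambda_i(\psi)/\Lambda_i(Z_i)$. Then there is a unique even $\eta$, vanishing at infinity, such that
\[
-\Delta\eta=15\delta^2W^4(\eta+\psi-c_0Z_0-c_1Z_1),\qquad\Lambda_0(\eta)=\Lambda_1(\eta)=0 .
\]
Moreover, $|\eta|\le C\delta W\norm\psi_\infty$ and $|\nabla\eta|\le C\delta W^2\norm\psi_\infty$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\delta=1$. The operator $\eta\mapsto15\,\Gamma\star(W^4\eta)$ is compact and self-adjoint on $L^2(W^4dx)$, and its fixed points are spanned by $Z_0,\partial_1W,\partial_2W,\partial_3W$ (see Bianchi and Egnell \cite{BE}). The even ones are spanned by the orthogonal functions $Z_0$ and $Z_1$. The Fredholm alternative gives a unique solution $\eta=\Gamma\star(W^4g)$, where $g=15(\eta+\psi-c_0Z_0-c_1Z_1)$ has norm at most $C\norm\psi_\infty$ in $L^2(W^4dx)$. We have $\int W^4(y)|x-y|^{-2}dy\le CW^2(x)$. So the Cauchy--Schwarz inequality gives the bound for $\eta$. Then $|g|\le C\norm\psi_\infty$, which gives the bound for $\nabla\eta$.
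\end{proof}

Fix a smooth radial $\chi:\R^3\to[0,1]$ that equals $1$ on $B_{1/8}$ and is supported in $B_{1/4}$. For $\psi\in\B_k$, take $\eta$ from Lemma \ref{L3} and set
\[
w=\big(\chi\,(W+\eta)\big)^\sharp+\psi .
\]
Then
\begin{equation}\label{w}
|w-W|\le C\ \text{ in }B_{1/4},\qquad|w|\le Cd^{-1}(1+d)^{1-N}\ \text{ in }\R^3 .
\end{equation}
In particular, $w\ge1$ on a ball $B_{r_0}$ of fixed radius, and $m:=\int_\Omega w^2\asymp1$. Set
\[
s_k=\sum_j\frac1{1+|\xi_j|}\asymp\log k,\qquad\beta=\frac{4\pi\omega}{m\,s_k},\qquad V=\beta\,\phi_w .
\]

\begin{lemma}\label{L4}
We have
\[
\frac c{1+d}\le V\le C\,(1+d^{-1/4}),\qquad|V-\omega|\le\frac{C\,(d+d^{-1/4})}{\log k}.
\]
\end{lemma}

\begin{proof}
The potential $\phi_w$ is the sum of the $k$ rotations of $\phi_0=\Gamma\star(w^21_\Omega)$. By \eqref{w}, $\phi_0(x)\ge c/(1+|x|)$ everywhere and $\phi_0(x)\le C\log(2/|x|)$ for $|x|\le1$. For $|x|\ge1$,
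\[
\Big|\phi_0(x)-\frac m{4\pi|x|}\Big|\le\int_\Omega\frac{|y|\,w^2(y)}{4\pi|x|\,|x-y|}\,dy\le\frac C{|x|^2}.
\]
Let $x\in\Omega$ and $s(x)=\sum_j(1+|x-\xi_j|)^{-1}$. Summing and using \eqref{geo} gives
\[
\phi_w(x)\ge c\,s(x),\qquad\phi_w(x)=\frac m{4\pi}\,s(x)+O(1+d^{-1/4}).
\]
By \eqref{geo} and the triangle inequality, $s_k/(1+d)\le s(x)\le2s_k$ and $|s(x)-s_k|\le Cd$. Multiplying by $\beta$ completes the proof.
\end{proof}

By a limit sequence we mean a sequence of data $(k,\omega,\delta,\psi)$ with $\psi\in\B_k$ such that $k\to\infty$, $\delta\to0$, and $\omega$ converges. We suppress its index and denote the limit of $\omega$ by $\omega$ again.

\begin{lemma}\label{L5}
If $\norm f_*<\infty$, then $-\Delta u+Vu=f$ has a unique continuous solution $u=Kf$ that vanishes as $d\to\infty$. The operator $K$ preserves positivity and
\begin{equation}\label{K}
\sup\,(1+d)^{N+1}|Kf|+[Kf]_{C^\alpha}\le C\norm f_* .
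\end{equation}
The same holds for $k=\infty$ and $V=\omega$. If $\norm{f_k}_*$ is bounded and $f_k\to f$ a.e.\ along a limit sequence, then $Kf_k\to K_\omega f$ locally uniformly, $\norm{Kf_k}\to\norm{K_\omega f}$, and $\Lambda_0(Kf_k)\to K_\omega f(0)$.
\end{lemma}

\begin{proof}
Let $\Theta=\sum_j(A+|x-\xi_j|^2)^{-(N+2)/2}$. Then $|\Delta\Theta|\le C\Theta/(A+d^2)$, which is at most $V\Theta/2$ for a large fixed $A$ by Lemma \ref{L4}. So $(-\Delta+V)\Theta\ge c(1+d)^{-N-3}$, while $\Theta\le C(1+d)^{-N-1}$ by \eqref{geo}. For a large fixed $A'$, the positive function
\[
\overline u=\big(\chi\,(1-|x|^{2-\gamma})\big)^\sharp+A'\Theta
\]
therefore satisfies $(-\Delta+V)\overline u\ge c\,d^{-\gamma}(1+d)^{\gamma-N-3}$. Solving Dirichlet problems on large balls with this barrier gives existence and the pointwise bound. The maximum principle gives uniqueness, hence invariance, and positivity. Since $|\Delta u|\le C\norm f_*(1+d^{-\gamma})$, the H\"older bound follows from $W^{2,p}$ estimates with $p<3/\gamma$.

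Along a limit sequence $V\to\omega$ in $L^2_{\rm loc}$, so the locally uniform convergence follows from \eqref{K} and uniqueness. The norm is a supremum over $\Omega$, where $(1+|x|)^N|Kf_k|\le C/(1+|x|)$, so the norms converge. The last assertion follows from \eqref{Lam}.
\end{proof}

\subsection{The fixed point problem}

Set
\[
F=3\delta^2w_+^5+\Big(2\nabla\chi\cdot\nabla(W+\eta)+(\Delta\chi-V\chi)(W+\eta)-3\delta^2\chi W^4(W+5\eta+5\psi)\Big)^\sharp .
\]
By Lemma \ref{L3}, if $\psi=K(F+\nu w_+^{q-1})$ for some $\nu\in\R$, then
\begin{equation}\label{proj}
-\Delta w+Vw=\nu w_+^{q-1}+3\delta^2w_+^5-15\delta^2\big(\chi W^4(c_0Z_0+c_1Z_1)\big)^\sharp .
\end{equation}
Let $F_0=\big(2\nabla\chi\cdot\nabla|x|^{-1}+(\Delta\chi-\omega\chi)|x|^{-1}\big)^\sharp$. In $B_{1/8}$ the terms of $F$ with the factor $\delta^2$ add up to $O(\delta^2W^3)$, and $\delta^2W^3\le\delta^{1/2}|x|^{-3/2}$. Moreover, $|W-|x|^{-1}|\le\delta^{1/2}|x|^{-3/2}$. Together with Lemmas \ref{L3} and \ref{L4}, this gives
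\[
\norm{F-F_0}_*\le C\Big(\delta^{1/2}+\frac1{\log k}\Big).
\]
For $k=\infty$ we have $K_\omega F_0=Y_\omega-(\chi/|x|)^\sharp=:\psi_\omega$, and $\psi_\omega(0)=-h(\omega)$. So along any limit sequence, Lemma \ref{L5} gives
\begin{equation}\label{KF}
KF\to\psi_\omega\text{ locally uniformly},\qquad\norm{KF}\to\norm{\psi_\omega},\qquad\Lambda_0(KF)\to-h(\omega).
\end{equation}

Next we estimate $Kw_+^{q-1}$. Let $\ell=\ell(\delta)=\int_{B_{1/4}}W^q$, which is comparable to $1$, $\log(1/\delta)$, or $\delta^{3-q}$ according as $q<3$, $q=3$, or $q>3$.

\begin{lemma}\label{L6}
The following hold along any limit sequence.
\begin{enumerate}
\item[(i)] If $q<3$, then $\|w_+^{q-1}\|_*\le C$ and $\liminf\Lambda_0(Kw_+^{q-1})\ge c$.
\item[(ii)] If $q\ge3$, then $\ell^{-1}Kw_+^{q-1}\to0$ a.e.\ and
\[
\ell^{-1}\Lambda_0(Kw_+^{q-1})\to\frac{6-q}{4\pi q},\qquad\limsup\,\ell^{-1}\|Kw_+^{q-1}\|\le C_q,
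\]
where $C_q$ depends only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{w} and the choice of $N$ and $\gamma$. Since $w_+^{q-1}\ge(1_{B_{r_0}})^\sharp$, the second follows from \eqref{Lam} and Lemma \ref{L5}.

(ii) Here $\ell\to\infty$, so $I:=\int_{B_{1/4}}W^{q-1}=o(\ell)$. Let $f=w_+^{q-1}1_{B_{1/16}}$. By \eqref{w}, $f=W^{q-1}+O(W^{q-2})$ in $B_{1/16}$. We have
\[
Kw_+^{q-1}=(\chi\,\Gamma\star f)^\sharp+Kf_1,\qquad f_1=w_+^{q-1}-f^\sharp+\big((2\nabla\chi\cdot\nabla+\Delta\chi-V\chi)\,\Gamma\star f\big)^\sharp .
\]
Newton's theorem gives $\Gamma\star f\le CI/|x|$, and $|\nabla\Gamma\star f|\le CI$ on the support of $\nabla\chi$. So $\norm{f_1}_*\le CI$ and $\norm{Kf_1}=o(\ell)$. This proves the convergence a.e. It also gives the norm bound, since
\[
\norm{\Gamma\star f}_\infty\le\int_{B_{1/16}}\frac{W^{q-1}+CW^{q-2}}{4\pi|x|}\,dx\le C_q'\,\ell+o(\ell)
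\]
with $C_q'$ depending only on $q$.

The functions $(\chi\,\Gamma\star f)^\sharp$ and $\Gamma\star f$ are $O(\ell)$ and agree on $B_{1/8}$. Since $\Gamma\star(15\delta^2W^4Z_0)=Z_0$, it follows that
\[
4\pi\Lambda_0(Kw_+^{q-1})=\int Z_0f+o(\ell)=\int_{B_{1/4}}\big(W^q-2\delta^2W^{q+2}\big)+o(\ell).
\]
Finally, $\operatorname{div}(xW^q)=(3-q)W^q+q\delta^2W^{q+2}$ gives $q\delta^2\int_{B_{1/4}}W^{q+2}=(q-3)\ell+O(1)$.
\end{proof}

By Lemma \ref{L6}, for large $k$ and small $\delta$ we can define the following functions of $(\omega,\delta,\psi)$:
\[
\nu=-\frac{\Lambda_0(KF)}{\Lambda_0(Kw_+^{q-1})},\qquad T=K(F+\nu w_+^{q-1}),\qquad P=\frac{6-q}{2q}\,\nu\int_\Omega w_+^q-\frac34\int_\Omega Vw^2 .
\]
By construction, $\Lambda_0(T)=0$. For fixed $k$, and for $\delta$ in a compact interval, $\|w_+^{q-1}\|_*$ is bounded. So \eqref{K} shows that $T$ has precompact range in $X_k$. By this compactness and the uniqueness in Lemmas \ref{L3} and \ref{L5}, $\nu$, $T$, and $P$ are continuous.

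The next lemma shows that the single scalar equation $P=0$ is all that remains to be solved at a fixed point.

\begin{lemma}\label{L7}
If $\psi=T$ and $P=0$, then $\nu\asymp1/\ell(\delta)$ and $w$ is a positive solution of \eqref{res}.
\end{lemma}

\begin{proof}
By \eqref{w} and Lemma \ref{L4}, $\int_\Omega w_+^q\asymp\ell$ and $\int_\Omega Vw^2\asymp1$, so $\nu\asymp1/\ell$. Since $\Lambda_0(\psi)=0$, \eqref{proj} holds with $c_0=0$. By elliptic regularity, $w\in C^2$ and $|w|+|\nabla w|=O(|x|^{-N})$ at infinity. Test \eqref{proj} with the invariant function
\[
z=(x+Re_1)\cdot\nabla w+\frac w2 .
\]
This function generates the dilations about $-Re_1$ that preserve $\int|\nabla w|^2$ and $\int w_+^6$. So $\int z\,\Delta w=\int w_+^5z=0$, while
\[
\int Vwz=-\frac34\int Vw^2,\qquad\int w_+^{q-1}z=-\frac{6-q}{2q}\int w_+^q .
\]
Hence $0=P=-15\delta^2c_1\int fz$, where $f=\chi W^4Z_1$. Write $w=W+(w-W)$ in $B_{1/4}$, and integrate by parts in the terms containing $\nabla(w-W)$. Since $f$ is odd in $x_1$, \eqref{w} gives
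\[
\int fz=R\int f\,\partial_1W+O\Big(R\int(|\nabla f|+|f|)\Big)=-\frac R\delta\int\chi W^4Z_1^2+O(R\delta^{-3}).
\]
Since $\int\chi W^4Z_1^2\asymp\delta^{-3}$, this is nonzero for small $\delta$. So $c_1=0$. Now the right-hand side of \eqref{proj} is nonnegative and nonzero, so $w>0$ by the maximum principle.
\end{proof}

Let $\Pi\psi=M\psi/\max\{M,\norm\psi\}$ be the radial retraction onto $\B_k$. We call $(\omega,\delta,\psi)$ a truncated fixed point if $\psi=\Pi T$.

\begin{proposition}\label{P1}
There are $\omega_1,M,k_0,\delta_0$, depending only on $q$, with the following property. Let $k\ge k_0$, and let $\mathcal C\subset[\omega_0,\omega_1]\times(0,\delta_0]\times\B_k$ be a connected set of truncated fixed points that meets both $\{\omega=\omega_0\}$ and $\{\omega=\omega_1\}$. Then $\mathcal C$ contains a point where $\psi=T$ and $P=0$.
\end{proposition}

\begin{proof}
It suffices to show that every point of $\mathcal C$ satisfies
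\begin{equation}\label{goal}
\norm T<M,\qquad P<0\text{ if }\omega=\omega_0,\qquad P>0\text{ if }\omega=\omega_1 .
\end{equation}

First let $q\ge3$. Choose $\omega_1>\omega_0$ with $P_*(\omega_1)>0$ and
\[
M>\max_{\omega_0\le\omega\le\omega_1}\Big(\norm{\psi_\omega}+\frac{4\pi q}{6-q}\,C_q\,h(\omega)\Big).
\]
Consider any limit sequence of truncated fixed points. By \eqref{KF} and Lemma \ref{L6} (ii), $\nu\ell\to4\pi qh(\omega)/(6-q)$, $\limsup\norm T<M$, and $T\to\psi_\omega$ a.e. So eventually $\psi=T$, and $w\to Y_\omega$ a.e. Moreover, $\int_\Omega w_+^q=(1+o(1))\ell$. By \eqref{w}, Lemma \ref{L4}, and dominated convergence, $P\to P_*(\omega)$. So \eqref{goal} holds at all truncated fixed points if $k_0$ is large and $\delta_0$ is small.

Now let $q<3$. Choose $\omega_1>\omega_0$ as in Lemma \ref{L1} (ii). For $\psi\in X_\infty$, write $G=(\chi/|x|)^\sharp+\psi$. Let $\Sigma$ be the set of all $(\omega,\psi)\in[\omega_0,\omega_1]\times X_\infty$ such that $(\omega,G)$ is a monotone profile. By Lemma \ref{L1} (i), we can choose $M$ so that $\norm\psi\le M-1$ on $\Sigma$. Set
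\[
T_\infty(\omega,\psi)=\psi_\omega+\frac{h(\omega)}{K_\omega G_+^{q-1}(0)}\,K_\omega G_+^{q-1},\qquad\mathcal Z=\big\{(\omega,\psi):\psi=\Pi T_\infty(\omega,\psi)\big\},
\]
where $(\omega,\psi)\in[\omega_0,\omega_1]\times\B_\infty$. By \eqref{K}, $\mathcal Z$ is compact. The equation $\psi=T_\infty(\omega,\psi)$ says exactly that $(\omega,G)$ is a profile, and it holds at all points of $\mathcal Z$ with $\norm\psi<M$. So $\Sigma$ is a closed subset of $\mathcal Z$, and it is open in $\mathcal Z$ by Lemma \ref{L2}. The only point of $\mathcal Z$ with $\omega=\omega_0$ is $(\omega_0,\psi_{\omega_0})$, which lies in $\Sigma$. Equip $\R\times C(\R^3)$ with a metric that induces locally uniform convergence. Choose $\eps>0$ so that the disjoint compact sets $\Sigma$ and $\mathcal Z\setminus\Sigma$ are at distance at least $3\eps$ in this metric.

Consider any limit sequence of truncated fixed points. By Lemma \ref{L6} (i) and \eqref{K}, $\psi$ is bounded in $C^\alpha$. So along a subsequence it converges locally uniformly to some $\overline\psi\in\B_\infty$, and $w\to G=(\chi/|x|)^\sharp+\overline\psi$ a.e. By Lemma \ref{L5} and \eqref{KF}, $T\to T_\infty(\omega,\overline\psi)$ locally uniformly, with convergence of the norms. Hence $(\omega,\overline\psi)\in\mathcal Z$. If this point lies in $\Sigma$, then $\lim\norm T\le M-1$, and $P\to P(\omega,G)$ by dominated convergence.

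Call a truncated fixed point good if $(\omega,\psi)$ is within $\eps$ of $\Sigma$. Arguing by contradiction, the last paragraph shows that for $k_0$ large and $\delta_0$ small:
\begin{enumerate}
\item[(a)] for every truncated fixed point, $(\omega,\psi)$ is within $\eps$ of $\mathcal Z$,
\item[(b)] every truncated fixed point with $\omega=\omega_0$ is good,
\item[(c)] every good point satisfies \eqref{goal}.
\end{enumerate}
By (a), the good points form an open and closed subset of $\mathcal C$, which is nonempty by (b). So all points of $\mathcal C$ are good, and (c) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We use the following theorem of Browder \cite{Br}. Let $D$ be a nonempty closed convex subset of a Banach space and let $\mathcal T:[t_0,t_1]\times D\to D$ be continuous with precompact range. Then $\{(t,x):\mathcal T(t,x)=x\}$ has a connected subset that meets both $\{t=t_0\}$ and $\{t=t_1\}$.

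Define $a,b>0$ by $a^2b^{-4}=\beta$ and $a^4b^{-2}=3\delta^2$. If $w>0$ solves \eqref{res}, then $u(x)=a\,w(bx)$ solves \eqref{eq} with $\lambda$ replaced by
\[
\mu=\nu\,a^{2-q}b^2=\frac\nu{3\delta^2}\Big(\frac{9\delta^4}\beta\Big)^{1-q/6}.
\]
This formula defines $\mu$ as a continuous function of $(\omega,\delta,\psi)$. At points where $\psi=T$ and $P=0$, Lemma \ref{L7} gives
\begin{equation}\label{mu}
c\,\kappa(\delta)\le\frac\mu{(\log k)^{1-q/6}}\le C\,\kappa(\delta),\qquad\kappa(\delta)=\frac{\delta^{2(3-q)/3}}{\ell(\delta)} .
\end{equation}
Here $\kappa(\delta)$ is comparable to $\delta^{2(3-q)/3}$, $1/\log(1/\delta)$, or $\delta^{(q-3)/3}$ according as $q<3$, $q=3$, or $q>3$. In all cases $\kappa(\delta)\to0$ as $\delta\to0$.

Let $\eps_0=c\,\kappa(\delta_0)$, $k\ge k_0$, and $0<\lambda\le\eps_0(\log k)^{1-q/6}$. Choose $\delta_1\in(0,\delta_0)$ with $C\kappa(\delta_1)(\log k)^{1-q/6}\le\lambda$, and let $p$ be the nearest point projection of $\R$ onto $[\delta_1,\delta_0]$. Apply Browder's theorem on $D=[\delta_1,\delta_0]\times\B_k$ to the map
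\[
(\omega,\delta,\psi)\mapsto\big(p(\delta+\lambda-\mu),\ \Pi T\big),\qquad\omega\in[\omega_0,\omega_1].
\]
By Proposition \ref{P1}, there is a point where $\psi=T$, $P=0$, and $\delta=p(\delta+\lambda-\mu)$. If $\mu<\lambda$, then $\delta=\delta_0$, and if $\mu>\lambda$, then $\delta=\delta_1$. Both contradict \eqref{mu}, so $\mu=\lambda$. By Lemma \ref{L7}, $u_{k,\lambda}=a\,w(b\,\cdot)$ is a positive classical solution of \eqref{eq} in $H^1(\R^3)$.

The set $\{w>M\}$ contains every $\xi_j$ and is contained in the union of the disjoint balls $B_{1/4}(\xi_j)$. So it is not a union of concentric spheres, and $w$ is not radial about any point.

It remains to compute the energy of $u=u_{k,\lambda}$. By \eqref{w},
\[
\int u^6=3^{3/2}\delta^3k\int_\Omega w^6=k\,\big(S^{3/2}+O(\delta)\big),\qquad\int\phi_uu^2=\sqrt3\,\delta k\int_\Omega Vw^2=O(k\delta).
\]
Since $P=0$, also $\lambda\int u^q=O(k\delta)$. Testing \eqref{eq} with $u$ now gives $\Phi(u)=k\,(\frac13S^{3/2}+O(\delta))$. By \eqref{mu}, $\delta\to0$ as $k\to\infty$, uniformly for bounded $\lambda$. \qed

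\section{Radial solutions}

In this section we prove Theorem \ref{T2}. The notation is independent of Sections \ref{S2} and \ref{S3}.

\subsection{Preliminaries}

For $u\in E_r$, write $\phi=\phi_u$ and $\E=\int|\nabla u|^2+\int\phi u^2$. The embedding of $E_r$ and the scaling $t^2u(t\,\cdot)$ give
\begin{equation}\label{emb}
\int|u|^p\le C\E^{(2p-3)/3},\qquad18/7<p\le6 .
\end{equation}
We have $\phi(r)=\frac1r\int_0^rs^2u^2ds+\int_r^\infty su^2ds$, so $0\le-r\phi'\le\phi$. Since $\int|\nabla\phi|^2=\int\phi u^2$, the radial estimate in $D^{1,2}(\R^3)$ gives $ru^2+r\phi^2\le C\E$. Hence
\begin{equation}\label{phi}
\phi\le\phi(0)\le\int_0^1su^2ds+\phi(1)\le C\,(1+\E).
\end{equation}

Let $f$ be the nonlinearity in \eqref{eq} or one of its truncations below, and let $F(t)=\int_0^tf$. Solutions $u\in E_r$ of $-\Delta u+\phi u=f(u)$ are $C^2$ by the Brezis--Kato argument. The function
\[
H(r)=\frac12r^3u'^2+\frac12r^2uu'+r^3\Big(F(u)-\frac12\phi u^2\Big)
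\]
satisfies $H(0)=0$ and
\begin{equation}\label{H}
H'=r^2\Big[3F(u)-\frac12uf(u)-\Big(\phi+\frac12r\phi'\Big)u^2\Big].
\end{equation}
In the variables $t=\log r$ and $v=r^{1/2}u$,
\begin{equation}\label{Hv}
H=\frac12\dot v^2-\frac18v^2+r^3F(u)-\frac12r^2\phi v^2,\qquad\ddot v=\Big(\frac14+r^2\phi-r^2\frac{f(u)}u\Big)v .
\end{equation}

\subsection{Proof of Theorem \ref{T2} (i)}

Let $u\in E_r$ be a solution with $\E\ge2$, and let $L=\int|u|^q$. Constants now depend only on $q$ and $\lambda$. Testing with $u$ gives $\E=\lambda L+\int u^6$. Interpolating between $\int u^6\le\E$ and \eqref{emb} with $p<\min\{q,3\}$ gives
\begin{equation}\label{Lq}
L\le C\E^{1-\sigma}\quad\text{for some }\sigma\in(0,1).
\end{equation}
By \eqref{H}, $H(r)\le CL-\frac12\int_0^rs^2\phi u^2ds$. By \eqref{Hv}, $H\ge-\frac18v^2-\frac12r^2\phi v^2$, and the right-hand side is integrable in $t$. So $\limsup_{r\to\infty}H\ge0$, and hence $\int\phi u^2\le CL$. We estimate $\int u^6$ in three regions.

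\emph{Near the origin.} Let $\eps=\E^{-1/2}$ and $\wt u(x)=\eps^{1/2}u(\eps x)$. By \eqref{phi} and since $q\le5$,
\[
|\Delta\wt u+\wt u^5|\le C\,(1+\wt u^4).
\]
Let $U(r)=\wt u(0)\,(1+\wt u(0)^4r^2/3)^{-1/2}$, so that $-\Delta U=U^5$, $\int_0^\infty sU^4ds\le3/2$, and $\int U^6\le C$. Then $z=\wt u-U$ satisfies $z(0)=0$ and, by Young's inequality, $|\Delta z|\le5U^4|z|+C(1+U^4+z^8)$. Since $|z(r)|\le\int_0^rs|\Delta z|\,ds$, Gronwall's inequality gives
\[
\max_{[0,r]}|z|\le C_1\Big(1+r^2\max_{[0,r]}z^8\Big),\qquad r\le1 .
\]
Fix $r_0\le1$ with $r_0^2(2C_1)^8<1$. By continuity, $|z|\le2C_1$ on $[0,r_0]$. So $\int_{|x|\le r_0\eps}u^6\le C$.

\emph{The middle region.} Since $H\le CL$, $r^3F(u)\ge v^6/6$, and $v^2/8\le v^6/12+C$, \eqref{Hv} gives $v^6\le C(1+L)+6r^2\phi v^2$. Integrating in $t$,
\[
\int_{r_0\eps\le|x|\le\E}u^6\le C\,(1+L)\log\E+6\int\phi u^2\le C\,(1+L)\log\E .
\]

\emph{Near infinity.} For $r\ge\E$ we have $|u|\le C$, so $\int_{|x|\ge\E}u^6\le CL$.

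Adding these estimates and using \eqref{Lq} gives $\E\le C\E^{1-\sigma}\log\E$. So $\E\le C$. \qed

\subsection{Proof of Theorem \ref{T2} (ii)}

Let $5<q<6$. For $\tau\ge0$, set
\[
f_\tau(t)=\big(\lambda+\min\{|t|,\tau\}^{6-q}\big)|t|^{q-2}t ,
\]
let $F_\tau$ be its primitive, and let $\Phi_\tau$ be the corresponding functional on $E_r$. Then $qF_\tau(t)\le tf_\tau(t)$ and $3F_\tau(t)-\frac12tf_\tau(t)\ge\lambda\frac{6-q}{2q}|t|^q$. In particular,
\begin{equation}\label{AR}
\Phi_\tau(u)-\frac1q\,\Phi_\tau'(u)u\ge\Big(\frac14-\frac1q\Big)\E .
\end{equation}
So Palais--Smale sequences of $\Phi_\tau$ are bounded. Since $f_\tau$ defines a compact operator, they have convergent subsequences by \cite[Proposition 2.3 and Lemma 3.2]{MP}.

\begin{lemma}\label{L8}
For each $c>0$ there is a $\tau(c)\ge1$ such that $\norm u_\infty\le\tau(c)$ whenever $\tau\ge1$, $\Phi_\tau'(u)=0$, and $\Phi_\tau(u)\le c$.
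\end{lemma}

\begin{proof}
We show that any sequence of such solutions $u_n$, with parameters $\tau_n$, has a subsequence that is bounded in $L^\infty$. By \eqref{AR} and \eqref{phi}, the potentials $\phi_{u_n}$ are uniformly bounded and $v_n$ is bounded in $H^1(\R)$. So we may assume that $v_n\to v\in H^1(\R)$ locally uniformly. Since $q>5$, we can fix $\kappa$ with
\[
\max\{3-q/2,\,1/4\}<\kappa<1/2 .
\]
Choose $\eps>0$ with $\lambda\eps^{q-2}+\eps^4\le1/4-\kappa^2$. By \eqref{Hv}, wherever $t\le0$ and $|v_n|\le\eps$ we have $\ddot v_n=Q_nv_n$ with $\kappa^2\le Q_n\le C$. Choose $T\le0$ such that $|v|\le\eps/2$ on $(-\infty,T]$.

Suppose that for infinitely many $n$ there is a largest $t_n\le T$ with $|v_n(t_n)|=\eps$. Then $t_n\to-\infty$, and comparison gives
\[
|v_n(t)|\le\eps\,\big(e^{-\kappa(t-t_n)}+e^{-\kappa(T-t)}\big),\qquad t_n\le t\le T .
\]
So $|v_n|+|\dot v_n|\le Ce^{\kappa t_n/2}$ at the midpoint $s_n=(t_n+T)/2$, and $H\le Ce^{\kappa t_n}$ there by \eqref{Hv}. On the other hand, the $H^1$ bound shows that $|v_n|\ge\eps/2$ on an interval of fixed length around $t_n$. So \eqref{H} gives, at the same point,
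\[
H\ge\lambda\,\frac{6-q}{2q}\int_{-\infty}^{s_n}e^{(3-q/2)t}|v_n|^q\,dt-Ce^{2s_n}\ge C^{-1}e^{(3-q/2)t_n}-Ce^{t_n}.
\]
Since $3-q/2<\kappa<1$, this is a contradiction.

Hence $|v_n|\le\eps$ on $(-\infty,T]$ for large $n$, and comparison gives $|v_n|\le\eps e^{\kappa(t-T)}$ there. So $|u_n|\le Cr^{-1/4}$ and $|\Delta u_n|\le Cr^{-5/4}$ for $r\le e^T$. Integrating, and using $ru_n^2\le C$ for $r\ge e^T$, shows that $u_n$ is uniformly bounded.
\end{proof}

We can now complete the proof. Let $\mathcal N=\{u\in E_r\setminus\{0\}:\Phi_0(u)\le0\}$. Let $\mathcal H_j$ be the class of odd continuous maps from the closed unit ball of $\R^j$ to $E_r$ that send the boundary into $\mathcal N$. It is nonempty since $q>4$. For $\tau\ge1$, set
\[
c_j(\tau)=\inf_{g\in\mathcal H_j}\,\max\,\Phi_\tau\circ g .
\]
Since $\Phi_\tau\le0$ on $\mathcal N$, the odd deformation lemma shows that $c_j(\tau)$ is a critical value of $\Phi_\tau$ whenever it is positive.

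First, $c_j(\tau)\to\infty$ as $j\to\infty$ for each fixed $\tau$. Indeed, $\mathcal O=\{0\}\cup\{u:\Phi_\tau'(u)u>0\}$ is an open symmetric neighborhood of $0$, and its closure misses $\mathcal N$ by \eqref{AR}. Given $\eps>0$, the compactness of the embedding gives a closed subspace $Z$ of finite codimension on which $\norm u_{L^q}\le\eps\norm u_E$. For $j>\operatorname{codim}Z$, the Borsuk--Ulam theorem shows that the image of every $g\in\mathcal H_j$ meets $Z\cap\partial\mathcal O$. On this set $0<\E\le C_\tau\eps^q\norm u_E^q$. Since $q>4$, this forces $\E\to\infty$ as $\eps\to0$, and the claim follows from \eqref{AR}.

Second, $c_j$ is continuous and nonincreasing. Indeed, let $\tau\le\tau'$ and $s=(\tau'/\tau)^{(6-q)/(q-4)}$. Then $F_\tau\le F_{\tau'}\le s^{q-4}F_\tau$ and $F_\tau(st)\ge s^qF_\tau(t)$, so $\Phi_\tau(su)\le s^4\Phi_{\tau'}(u)$. Since $s\mathcal N\subset\mathcal N$, it follows that $c_j(\tau')\le c_j(\tau)\le s^4c_j(\tau')$.

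Now let $c>0$ and $\tau_0=\tau(c)$. Choose $j$ such that $\overline c:=c_j(\tau_0)\ge c$, and let $\tau_1=\max\{\tau_0,\tau(\overline c)\}$. If $c_j(\tau_1)\ge c$, take $\tau=\tau_1$. Otherwise take $\tau\in[\tau_0,\tau_1]$ with $c_j(\tau)=c$. In either case, Lemma \ref{L8} shows that a critical point $u$ of $\Phi_\tau$ at the level $c_j(\tau)$ satisfies $\norm u_\infty\le\tau$. So $u$ solves \eqref{eq} and $\Phi(u)=c_j(\tau)\ge c$. Since $c$ is arbitrary, the proof is complete. \qed

\end{document}
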